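\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[An elementary approach to Gaussian passage times]{On an elementary
approach to the passage times of self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_{c,\beta}$ be the first time after $1$ at which a continuous,
$\alpha$-self similar Gaussian process leaves the region between the curves
$\pm ct^\beta$. Khoshnevisan and Lee (2026) described the tail of
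$T_{c,\beta}$ when: (i) $\beta>\alpha$; (ii) $\beta<\alpha$; and
(iii) $\beta=\alpha$. We give a short proof of their theorem from first
principles. It uses neither a law of the iterated logarithm nor
concentration of measure, and it includes proofs of the Gaussian
inequalities that it does use. In case (ii) it yields a stronger,
stretched-exponential bound, which has the correct order for fractional
Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

Fix $c>0$, and run a simple symmetric random walk until it leaves the region
between the curves $\pm c\sqrt n$. Blackwell and Freedman \cite{BF} found
that the mean exit time passes from finite to infinite at $c=1$. For
Brownian motion and the curves $\pm c\sqrt t$, Breiman \cite{Breiman} and
Shepp \cite{Shepp} located the corresponding threshold for moments of every
order. Khoshnevisan and Lee \cite{KL} have recently shown that this
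phenomenon does not depend on the Markov or the martingale property. The
purpose of this note is to give a simpler proof of their theorem.

Throughout, $X=\{X(t)\}_{t\ge0}$ is a centered Gaussian process with
continuous paths and $\Var[X(1)]>0$. It is \emph{$\alpha$-self similar} for
a fixed $\alpha>0$, in the sense that $\{X(rt)\}_{t\ge0}$ and
$\{r^\alpha X(t)\}_{t\ge0}$ have the same law for every $r>0$. Following
Pitt \cite{Pitt}, we call $X$ \emph{strongly locally non-deterministic} when,
for some $\ell>0$,
\[
  \Var\left(X(t)\mid X(r);\,0<r<s\right)\ge \ell\,(t-s)^{2\alpha}
  \qquad\forall\, 0<s<t.
  \tag{\textsc{slnd}}\label{SLND}
\]
This condition is in force only where we say so. With
$\inf\varnothing=\infty$, the passage times in question are
\[
  T_{c,\beta}=\inf\{t\ge1:\ |X(t)|>ct^\beta\}\qquad\forall c,\beta>0.
\]

The next result is Theorem 1.1 of \cite{KL}, except that part (2) is
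stronger. In \cite{KL} that part does not have the tail bound below, and
it is restricted to $A<(\alpha-\beta)/(4\beta^2)$.

\begin{theorem}\label{th:main}
The following hold for every $c>0$.
\begin{enumerate}
\item When $\beta>\alpha$, we have $0<\P\{T_{c,\beta}=\infty\}<1$.
\item When $0<\beta<\alpha$ and $X$ satisfies \eqref{SLND}, there is a number
  $\kappa>0$ such that
  $\P\{T_{c,\beta}>t\}\le\exp(-\kappa t^{1-\beta/\alpha})$ for all large $t$.
  Hence $\E\e^{A|\log T_{c,\beta}|^2}$ and $\E(T_{c,\beta}^\mu)$ are finite
  for all $A,\mu>0$.
\item There is a number $\lambda(c)\in[0,\infty)$ such that
  $\P\{T_{c,\alpha}>t\}=t^{-\lambda(c)+o(1)}$ as $t\to\infty$. Hence
  $\E(T_{c,\alpha}^\mu)$ is finite for $0<\mu<\lambda(c)$ and infinite for
  $\mu>\lambda(c)$. The function $\lambda$ is non increasing, convex and
  continuous on $(0,\infty)$, and it vanishes at infinity.
\item When $X$ satisfies \eqref{SLND}, $\lambda$ is strictly positive and
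  strictly decreasing, and $\lambda(0+)=\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{KL} quotes Talagrand's regularity theorem \cite{Talagrand},
Borell's concentration inequality \cite{Borell}, Royen's Gaussian
correlation inequality \cite{Royen}, and the log-concavity of Gaussian
measures. We dispense with the first two and prove what we need of the
other two. Even with those proofs included, the argument is shorter than the
original. There are three savings.

First, part (1) is deduced in \cite{KL} from a law of the iterated logarithm
and a separate estimate on compact intervals. Here it comes down to the
convergence of one infinite product, which we check with the rotation
trick of Fernique \cite{Fernique}.

Second, parts (2) and (4) follow from a single conditioning lemma. That
device is standard for small-ball probabilities; see Monrad and Rootz\'en
\cite{MR}. It is used in \cite{KL} along geometric times. For part (2) we
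use equally spaced times instead, which removes the computations and
improves the result.\footnote{It also avoids a gap. In the version of
\cite{KL} dated October 30, 2025, the proof of Proposition 2.4 bounds
$\P\{T_{c,\beta}>\e^{m\beta}\}$ by constraining $X$ at the times
$\e,\ldots,\e^m$. When $\beta<1$, some of these times exceed $\e^{m\beta}$.}

Third, we obtain the correlation inequality from an identity for
polynomials. The interpolation, the expansion in principal minors, and the
passage from one Gaussian vector to three are Royen's ideas
\cite{Royen,LM}. We recall the idea of differentiating a test function,
rather than a density, from Lowther's exposition \cite{Lowther}; see also
Barthe's survey \cite{Barthe}, and Milman \cite{Milman} for a different
proof. Our only addition is an explicit choice of polynomial test functions,
which we have not seen elsewhere. With it, the analytic part of the proof in
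\cite{LM} disappears: there are no gamma densities, no differentiation under
an integral sign, and no uniqueness theorem for Laplace transforms.

In the critical case we keep the outline of \cite{KL}, where
supermultiplicativity produces $\lambda$ and log-concavity makes it convex.
For stationary processes, the same outline appears in Feldheim, Feldheim and
Mukherjee \cite{FFM}.

Theorem \ref{th:main} is proved in \S\ref{sec:proof}. In \S\ref{sec:ex},
which plays no role in the proof, two examples test its sharpness.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We take the supercritical [$\beta>\alpha$], subcritical [$\beta<\alpha$] and
critical [$\beta=\alpha$] cases in turn. Let $Z$ be a standard normal random
variable, and set
\[
  Y(r)=\e^{-\alpha r}X(\e^r),\qquad
  M(t)=\max_{0\le r\le t}|Y(r)|,\qquad
  p(t,c)=\P\{M(t)\le c\}.
\]
The process $Y$ is the Lamperti transform of $X$ \cite{Lamperti}. It is
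continuous, centered and Gaussian, and self-similarity says that it is
stationary.

\subsection{The supercritical case}

Our first goal is part (1) of the theorem.

\begin{proposition}\label{pr:super}
If $\beta>\alpha$ and $c>0$, then $0<\P\{T_{c,\beta}=\infty\}<1$.
\end{proposition}

We need one lemma, a form of Royen's inequality, which will serve in the
critical case too.

\begin{lemma}\label{lem:lower}
For every $h>0$ and every finite or infinite sequence $c_0,c_1,\ldots>0$,
\[
  \P\left\{|Y|\le c_k\text{ on }[kh,(k+1)h]\text{ for every }k\right\}
  \ge\prod_k p(h,c_k).
\]
\end{lemma}

\begin{proof}
It is enough to show that, for every centered Gaussian vector
$(\xi_1,\ldots,\xi_n)$ and $1\le m<n$,
\begin{equation}\label{eq:gci}
  \P\Big\{\max_{i\le n}|\xi_i|\le1\Big\}\ge
  \P\Big\{\max_{i\le m}|\xi_i|\le1\Big\}\,
  \P\Big\{\max_{i>m}|\xi_i|\le1\Big\}.
\end{equation}
Indeed, we may apply \eqref{eq:gci} repeatedly to the variables $Y(r)/c_k$,
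with $r$ in a finite subset of the $k$th interval, and let those subsets
increase to dense sets. Continuity and stationarity then give the lemma for
finite sequences, and a decreasing limit gives it for infinite ones.

For $\tau\in[-1,1]$, let $C(\tau)$ be the covariance matrix of $\xi$ with its
two off-diagonal blocks multiplied by $\tau$. Changing the signs of the last
$n-m$ rows and columns turns $C(\tau)$ into $C(-\tau)$. Thus $C(\pm1)$ are
positive semidefinite, and so are their convex combinations $C(\tau)$. For
$J\subseteq\{1,\ldots,n\}$, let $d_J(\tau)$ be the principal minor of
$C(\tau)$ indexed by $J$, with $d_\varnothing=1$. This is an even polynomial
in $\tau$. It is log-concave on $[-1,1]$, because the determinant is
log-concave on positive semidefinite matrices (diagonalize two of them
simultaneously and compare arithmetic and geometric means). Therefore,
\begin{equation}\label{eq:minor}
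  d_J'(\tau)\le0\qquad\forall\tau\in[0,1].
\end{equation}

Let $\zeta$ be centered Gaussian with covariance $C(\tau)$, and put
$U_\tau=(\e^{-\zeta_i^2/2})_{i\le n}\in[0,1]^n$. Consider a monomial
$f(u)=u_1^{\nu_1}\cdots u_n^{\nu_n}$, and let $B$ be the covariance matrix of
$(\sqrt{\nu_i}\,\zeta_i)_{i\le n}$. Since $\E\e^{-aZ^2/2}=(1+a)^{-1/2}$ for
$a\ge0$, diagonalizing $B$ gives
\begin{equation}\label{eq:moment}
  \E f(U_\tau)=\det(I+B)^{-1/2}
  =\Big(\sum_J d_J(\tau)\prod_{i\in J}\nu_i\Big)^{-1/2},
\end{equation}
where we have written $\det(I+B)$ as the sum of the principal minors of $B$.

Let $V_\tau$ be the coordinatewise product of three independent copies of
$U_\tau$, so that $\E f(V_\tau)=[\E f(U_\tau)]^3$. The operator
$D_J=\prod_{i\in J}(u_i\,\partial/\partial u_i)$ multiplies $f$ by
$\prod_{i\in J}\nu_i$. Hence the derivative of \eqref{eq:moment} can be
written as
\begin{equation}\label{eq:key}
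  \frac{\d}{\d\tau}\,\E f(U_\tau)
  =-\frac12\sum_J d_J'(\tau)\,\E\left[(D_Jf)(V_\tau)\right].
\end{equation}
Both sides are linear in $f$, so \eqref{eq:key} holds for every polynomial.
We apply it to
\[
  f(u)=\prod_{i=1}^n q_N(u_i),\qquad\text{where}\quad
  q_N(x)=1-\left(1-x^{2N}\right)^{\lceil\e^N\rceil}
\]
and $N$ is a positive integer. On $[0,1]$ we have $0\le q_N\le1$ and
$q_N'\ge0$, so $D_Jf\ge0$ on $[0,1]^n$. By \eqref{eq:minor} and
\eqref{eq:key}, $\E f(U_1)\ge\E f(U_0)$. As $N\to\infty$,
\[
  q_N\big(\e^{-z^2/2}\big)=1-\big(1-\e^{-Nz^2}\big)^{\lceil\e^N\rceil}
  \to\begin{cases}1&\text{if }|z|<1,\\ 0&\text{if }|z|>1.\end{cases}
\]
Since $\P\{|\zeta_i|=1\}=0$, and the two blocks of $\zeta$ are independent
when $\tau=0$, bounded convergence yields \eqref{eq:gci}.
\end{proof}

With all $c_k$ equal to $c$, the lemma shows that
\begin{equation}\label{eq:power}
  p(t,c)\ge p(h,c)^{\lceil t/h\rceil}\qquad\forall t,h,c>0.
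\end{equation}
The right-hand side is positive for small $h$, because $M(h)\to|X(1)|$ as
$h\downarrow0$ and $\P\{|X(1)|<c\}>0$. Thus $p(t,c)>0$ for all $t,c>0$.

\begin{proof}[Proof of Proposition \ref{pr:super}]
First, $\P\{T_{c,\beta}=\infty\}\le\P\{|X(1)|\le c\}<1$. Next, define $h$ by
$\e^{(\beta-\alpha)h}=3$, and let $\varepsilon_k=\P\{M(h)>3^kc\}$. These
numbers are less than $1$ and tend to $0$. We have $T_{c,\beta}=\infty$
exactly when $|Y(r)|\le 3^{r/h}c$ for all $r\ge0$. So, by Lemma
\ref{lem:lower},
\[
  \P\{T_{c,\beta}=\infty\}\ge\prod_{k=0}^\infty(1-\varepsilon_k),
\]
and we need only check that $\sum_k\varepsilon_k<\infty$.

Let $Y'$ be an independent copy of $Y$, and let $\|\cdot\|$ be the maximum
norm on $[0,h]$. The two processes $(Y'\pm Y)/\sqrt2$ are again independent
copies of $Y$. If $\|Y\|\le x$ and $\|Y'\|>3x$, then both have norm greater
than $x$. With $x=3^kc$, this gives
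$(1-\varepsilon_k)\varepsilon_{k+1}\le\varepsilon_k^2$. Hence
$\varepsilon_{k+1}\le\varepsilon_k/2$ as soon as $\varepsilon_k\le1/3$, and
the series converges.
\end{proof}

\subsection{The subcritical case}

Part (2) is a consequence of an explicit bound.

\begin{proposition}\label{pr:sub}
Assume \eqref{SLND}. For all $c,\beta>0$ and $t>1$,
\[
  \P\{T_{c,\beta}>t\}\le\left(\P\{|Z|\le1\}\right)^{\lfloor(t-1)/h\rfloor},
  \qquad\text{where}\quad h=\big(ct^\beta/\sqrt\ell\big)^{1/\alpha}.
\]
\end{proposition}

When $\beta<\alpha$, the exponent is asymptotic to a positive multiple of
$t^{1-\beta/\alpha}$ as $t\to\infty$. This is the tail bound of part (2). The
moment bounds follow, since $(\log t)^2=o(t^{1-\beta/\alpha})$.

\begin{lemma}\label{lem:upper}
Assume \eqref{SLND}. If $1=t_0<t_1<\cdots<t_n$ and $a_1,\ldots,a_n>0$, then
\[
  \P\{|X(t_j)|\le a_j\ \forall\, 1\le j\le n\}\le
  \prod_{j=1}^n\P\left\{\sqrt\ell\,(t_j-t_{j-1})^\alpha|Z|\le a_j\right\}.
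\]
\end{lemma}

\begin{proof}
Condition on $\{X(r);\,0<r<t_{n-1}\}$. By continuity, this determines
$X(t_j)$ for $j<n$, while $X(t_n)$ is conditionally normal with variance at
least $\ell(t_n-t_{n-1})^{2\alpha}$. Centering a normal law, and then lowering
its variance, can only increase the mass of $[-a_n,a_n]$. This produces the
$n$th factor, and induction produces the others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sub}]
Let $t_j=1+jh$ for $0\le j\le\lfloor(t-1)/h\rfloor$. If $T_{c,\beta}>t$, then
$|X(t_j)|\le ct^\beta=\sqrt\ell\,h^\alpha$ for all such $j$. Now apply Lemma
\ref{lem:upper}.
\end{proof}

\subsection{The critical case}

Since $0<p\le1$, we may define
\[
  \lambda(c)=\inf_{h>0}\frac{-\log p(h,c)}{h}\in[0,\infty)
  \qquad\forall c>0.
\]

\begin{proposition}\label{pr:crit}
This function has all of the properties listed in parts (3) and (4) of
Theorem \ref{th:main}.
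\end{proposition}

Convexity will come from a special case of Pr\'ekopa's theorem
\cite{Prekopa}. We include the classical proof by level sets; see Brascamp
and Lieb \cite{BL}.

\begin{lemma}\label{lem:concave}
For every $t>0$, the function $c\mapsto p(t,c)$ is log-concave on
$(0,\infty)$.
\end{lemma}

\begin{proof}
Sampling $Y$ on finer and finer grids shows that $p(t,\cdot)$ is a pointwise
limit of functions
\[
  c\mapsto(2\pi)^{-n/2}\int_{\R^n}
  \mathbf{1}_{\{\|Lx\|_\infty\le c\}}\,\e^{-|x|^2/2}\,\d x,
\]
where $L$ is a matrix. The integrand is log-concave in $(c,x)$. So it is
enough to check that log-concavity survives integration in one real
variable.

Let $F(y,x)$ be log-concave, and bounded and integrable in $x\in\R$ for each
$y$. Fix $y_0,y_1$ and $\theta\in(0,1)$. Put $f_i=F(y_i,\cdot)$ and
$m_i=\sup f_i$ for $i=0,1$, and put $f=F((1-\theta)y_0+\theta y_1,\cdot)$ and
$m=m_0^{1-\theta}m_1^\theta$. We may assume that $m>0$. For $0<s<1$, the sets
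$I_i=\{f_i>sm_i\}$ are nonempty intervals, and $f>sm$ on the interval
$(1-\theta)I_0+\theta I_1$, whose length is $(1-\theta)|I_0|+\theta|I_1|$.
Integrating over $s\in(0,1)$, we get
\[
  \frac{\int f}{m}\ge(1-\theta)\frac{\int f_0}{m_0}+\theta\frac{\int f_1}{m_1}
  \ge\frac{(\int f_0)^{1-\theta}(\int f_1)^\theta}{m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:crit}]
By \eqref{eq:power},
$\limsup_{t\to\infty}[-t^{-1}\log p(t,c)]\le-h^{-1}\log p(h,c)$ for every
$h>0$. Taking the infimum over $h$, we find that
\begin{equation}\label{eq:limit}
  \lambda(c)=\lim_{t\to\infty}\frac{-\log p(t,c)}{t}.
\end{equation}
For $t>1$ we have $p(1+\log t,c)\le\P\{T_{c,\alpha}>t\}\le p(\log t,c)$, and
so $\P\{T_{c,\alpha}>t\}=t^{-\lambda(c)+o(1)}$. The claims about moments
follow from
$\E(T_{c,\alpha}^\mu)=1+\mu\int_1^\infty t^{\mu-1}\P\{T_{c,\alpha}>t\}\,\d t$.

By \eqref{eq:limit} and Lemma \ref{lem:concave}, $\lambda$ is a finite limit
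of non increasing convex functions. It is therefore non increasing and
convex, hence also continuous, on $(0,\infty)$. Moreover,
$\lambda(c)\le-\log p(1,c)\to0$ as $c\to\infty$. This proves part (3).

Now assume \eqref{SLND}. Lemma \ref{lem:upper} with $t_j=\e^j$ and
$a_j=c\,\e^{j\alpha}$ gives $p(n,c)\le\rho(c)^n$, where
$\rho(c)=\P\{\sqrt\ell\,(1-\e^{-1})^\alpha|Z|\le c\}$. Thus
$\lambda(c)\ge-\log\rho(c)$, which is positive and tends to infinity as
$c\downarrow0$. Finally, let $0<a<b$. Since $\lambda(a)>0$ and $\lambda$
vanishes at infinity, $\lambda(b')<\lambda(a)$ for some $b'>b$. Convexity on
$[a,b']$ then gives $\lambda(b)<\lambda(a)$. This proves part (4), and with
it the theorem.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Fractional Brownian motion}

The power $1-\beta/\alpha$ in part (2) cannot be raised. To see this, let $X$
be a fractional Brownian motion of index $\alpha\in(0,1)$, which satisfies
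\eqref{SLND} by \cite{Pitt}. According to \cite{MR}, there is a $K>0$ such
that $\P\{\max_{[0,1]}|X|\le x\}\ge\exp(-Kx^{-1/\alpha})$ for all
$x\in(0,1]$.

Fix $c>0$ and $\beta\in(0,\alpha)$. Since $M(1)\le\max_{[0,\e]}|X|$, scaling
provides a $K_1>0$ such that $p(1,x)\ge\exp(-K_1x^{-1/\alpha})$ for all
$x\in(0,c]$. Apply Lemma \ref{lem:lower} with $h=1$ and
$c_k=c\,\e^{-(\alpha-\beta)(k+1)}$ to obtain
\[
  \P\{T_{c,\beta}\ge\e^n\}\ge\prod_{k=0}^{n-1}p(1,c_k)
  \ge\exp\left(-K_2\,\e^{n(1-\beta/\alpha)}\right)\qquad\forall n\ge1,
\]
where $K_2$ does not depend on $n$. Together with part (2), this shows that
$-\log\P\{T_{c,\beta}>t\}$ lies between two positive multiples of
$t^{1-\beta/\alpha}$ for all large $t$.

\subsection{A process of rank one}

Condition \eqref{SLND} cannot simply be dropped from parts (2) and (4).
Indeed, let $X(t)=t^\alpha Z$. Then
$\P\{T_{c,\alpha}=\infty\}=\P\{|Z|\le c\}>0$, so $\lambda\equiv0$. And if
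$\beta<\alpha$, then $\P\{T_{c,\beta}>t\}=\P\{|Z|<ct^{\beta-\alpha}\}$ for
$t\ge1$, so $\E(T_{c,\beta}^\mu)=\infty$ for all $\mu\ge\alpha-\beta$.

\end{document}
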